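# Nonlinear waves in disordered chains: random phases on two sites suffice for unbounded spreading

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations of disordered nonlinear chains suggest that a chaotic wave packet never stops spreading, whereas arguments based on invariant tori suggest that it must. We prove the first alternative under an explicit and local form of the chaos assumption. The phases of two neighboring oscillators are modulated at random, arbitrarily weakly, and all other sites obey the exact nonlinear equations. In the discrete nonlinear Schrödinger chain the modulation conserves the norm and may vanish as any power of the density. In the Klein-Gordon and Fröhlich-Spencer-Wayne chains it conserves the energy. For every disorder realization, nonlinearity strength and nonzero initial state, the norm (energy) left in any finite region almost surely tends to zero in time average. The second moment diverges along a set of times of density one. The unmodulated chain is not covered, and no spreading exponent is obtained.

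## I. INTRODUCTION

A linear wave in a random chain stays close to where it was launched [1]. Nonlinearity couples the localized modes, and simulations then show a second moment growing as $m_2\sim t^{1/3}$ [2,3]. This raises three questions: (i) can the spreading stop, (ii) must a strongly nonlinear packet leave a trapped part behind, and (iii) how much chaos is needed to sustain the process?

Bodyfelt et al. [4] addressed question (i) numerically for the discrete nonlinear Schrödinger (DNLS), Klein-Gordon (KG) and Fröhlich-Spencer-Wayne (FSW) chains. They found agreement with the assumption that the packet interior is chaotic, and conjectured that spreading, once started, continues forever. Johansson et al. [5] argued instead that the motion becomes regular and spreading ends; see also [6]. Both spreading and its absence have support. Localized invariant tori exist in FSW-type chains [7], and norm and energy conservation force selftrapping at large nonlinearity [8]. De Roeck et al. [9] proved that the peak of an FSW packet decays more slowly than any power, but their method does not control the second moment.

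The theory behind [3,4] represents chaos by random phases throughout the packet. Whether randomness at one fixed place is enough has been studied mainly for linear waves. Pillet [10] proved a RAGE theorem for Markovian potentials. Lezama and Bar Lev [11] and Ong et al. [12] found logarithmic spreading caused by a single noisy site.

For nonlinear systems less is known. Dephasing has been studied in finite chains with a nonlinear defect [13]. For randomly driven Schrödinger equations, controllability shows that trajectories are unbounded in Sobolev norms [14], but not that they stay away from bounded sets most of the time. Stationary states of infinite Hamiltonian systems with conservative noise were classified in [15], assuming noise everywhere, translation invariance and finite entropy density. A wave packet with local noise meets none of these assumptions.

In this paper we show that random phases on two sites force complete delocalization in all the models of [4], with no smallness condition and no hypothesis on the disorder beyond boundedness. To our knowledge this is the first such theorem for a fully nonlinear infinite chain. The obstacle is that a nonlinear oscillator detunes as it absorbs norm, so a localized state might adjust to the noise and survive. We exclude this by an information balance.

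The balance is an infinite-dimensional form of the invariance principle of Ledrappier, Baxendale, and Avila and Viana [16]. We use it together with a dense-range argument in the manner of Hairer and Mattingly [17], estimation identities for Gaussian channels [18], and a commutator argument like that of [15]. The new step is a Liouville theorem for the information in the channel (Lemma 5), which replaces the missing invariant volume.

## II. MODELS

### A. DNLS, KG and FSW chains

The DNLS chain is

$$i\dot\psi_l=\epsilon_l\psi_l+\beta_l|\psi_l|^2\psi_l-\psi_{l+1}-\psi_{l-1},\qquad l\in\mathbb Z, \tag{1}$$

with arbitrary bounded real sequences $\epsilon_l,\beta_l$. Its state is $z=\psi$, in the real Hilbert space $\mathcal H=\ell^2$. We write $\mathcal N=\sum_l|\psi_l|^2=\|z\|^2$.

The oscillator chains have state $z=(u,p)$ and energy

$$\mathcal N=H=\sum_l\frac{p_l^2}2+U,\qquad U=\sum_l\Big[\frac{\epsilon_l}2u_l^2+\frac{g_l}4u_l^4+\frac\kappa2r_l^2+\frac{\kappa'}4r_l^4\Big], \tag{2}$$

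where $r_l=u_{l+1}-u_l$. The sequences $\epsilon_l,g_l$ are bounded, with $\inf\epsilon_l>0$ and $g_l\ge0$. The couplings satisfy $\kappa,\kappa'\ge0$ and $\kappa+\kappa'>0$.

The KG chain has $g_l=1$, $\kappa=1/W$, $\kappa'=0$. The FSW chain has $g_l=\kappa=0$, $\kappa'=1$. Site-dependent $\beta_l$ and $g_l$ include the linear-nonlinear-linear (LNL) and nonlinear-linear-nonlinear (NLN) models of [4].

For (2), $\mathcal H$ carries the norm $\|z\|^2=\sum_l(p_l^2+\epsilon_lu_l^2+\kappa r_l^2)$. Since $\langle z,\nabla H\rangle\ge2H\ge\|z\|^2$,

$$\|\nabla H\|\ge\sqrt{2H}. \tag{3}$$

In all models $b$ denotes the vector field of the motion. Vector fields are also regarded as differential operators. For (2),

$$b=\sum_lb^{(l)},\qquad b^{(l)}=p_l\,\partial_{u_l}-U_l\,\partial_{p_l},\qquad U_l=\partial U/\partial u_l .$$

### B. Random phases on two sites

We study

$$\dot z=b_\eta(z)=b(z)+\eta_0(t)X_0(z)+\eta_1(t)X_1(z). \tag{4}$$

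For DNLS, $X_j$ is the field $\dot\psi_j=-i|\psi_j|^{2k}\psi_j$, with a fixed integer $k\ge0$. The case $k=0$ modulates the potential and $k=1$ the nonlinearity. For $k\ge1$ the modulation switches itself off as the density drops, as the dephasing rate does in the weak chaos picture.

For the oscillator chains, $X_j=b^{(j)}$. This moves oscillator $j$ along its own orbit with its neighbors frozen. In every case $\mathcal N$ is exactly conserved.

The modulation is

$$\eta_j(n+t)=\gamma\tanh B^{(n)}_j(t),\qquad 0\le t<1,\quad n=0,1,\dots, \tag{5}$$

where the $B_j^{(n)}$ are independent Brownian motions starting at zero. The amplitude $\gamma>0$ is arbitrary.

For any measurable $\eta$ with $|\eta_j|\le\gamma$, Eq. (4) defines diffeomorphisms $F_{t,\eta}$ of $\mathcal H$. Their derivatives are bounded on bounded sets, uniformly in $\eta$ and $t\le1$. With (5), the states $z(n)$ form a Markov chain.

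## III. WAVE PACKET EVOLUTION

### A. Results

Let $n_l(t)$ be the fraction of $\mathcal N$ at site $l$, with bond energies shared equally between their ends. Put

$$S_V=\sum_{l\in V}n_l,\qquad m_2=\sum_ll^2n_l .$$

As in [4], decay of $S_V$ is our criterion for delocalization.

**Theorem 1.** *Fix any chain (1) or (2), any $\gamma>0$ and any nonzero $z(0)\in\mathcal H$. Almost surely, for every finite $V\subset\mathbb Z$,*

$$\lim_{T\to\infty}\frac1T\int_0^TS_V(t)\,dt=0. \tag{6}$$

*Consequently, for every $M$, the fraction of $[0,T]$ on which $m_2\le M$ tends to zero.*

The theorem follows from a statement about stationary states.

**Theorem 2.** *The only stationary probability measure of $z(n)$ on $\mathcal H$ is the point mass at $z=0$.*

The modulation may even die out in time.

**Corollary.** *For each chain and each bound on $\mathcal N$ there are deterministic amplitudes $\gamma_n\to0$ such that Theorem 1 holds with $\gamma_n$ in place of $\gamma$ in (5).*

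Section III B shows that the noise moves the state in every direction allowed by conservation of $\mathcal N$. Section III C deduces that a stationary measure is invariant under each individual modulation. Section III D shows that such a measure has the same density on all sites, which is impossible at finite $\mathcal N>0$.

### B. Propagation of the randomness

A function is *local* if it depends on finitely many coordinates. A vector field is local if it has finitely many nonzero components, each of them local.

For DNLS, let $Y_h$ be the field $-ih\psi$, where $h$ is a finitely supported Hermitian matrix. Let $P_l=|l\rangle\langle l|$ and $T_l=|l\rangle\langle l+1|+|l+1\rangle\langle l|$. For the oscillator chains, put

$$R_{lm}=p_l\partial_{p_m}-p_m\partial_{p_l},\qquad D_{lm}=p_m\partial_{u_l}-U_l\partial_{p_m},\qquad c_l=\kappa+3\kappa'r_l^2 .$$

**Lemma 1.** *Start from $X_0,X_1$. Allow linear combinations, commutators with $b$ or with fields already obtained, and divisions $cY\mapsto Y$ where $Yc=0$.*

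*(a) For DNLS one obtains every $Y_h$, dividing only by $|\psi_0|^{2k}$ and $|\psi_1|^{2k}$.*

*(b) For the oscillator chains and integers $m_-\le0<m_+$, one obtains $b^{(l)},R_{lm},D_{lm}$ for all $l,m\in[m_-,m_+]$, dividing only by $c_l$ with $m_-\le l<m_+$.*

*Proof.* (a) Division gives $Y_{P_0}$ and $Y_{P_1}$. We have $[Y_h,Y_{h'}]=Y_{i[h,h']}$, and $Y_{P_l}$ commutes with the on-site part of $b$. Hence

$$[Y_{P_1},[Y_{P_0},b]]=-Y_{T_0},\qquad [Y_{P_l},[Y_{P_l},b]]=Y_{T_{l-1}+T_l},\qquad [T_l,[T_l,P_l]]=2(P_l-P_{l+1}).$$

These identities give $T_0,T_1,P_2,T_2,\dots$ in turn, and likewise to the left. Iterated commutators of the $P_l$ and $T_l$ span all finitely supported Hermitian matrices.

(b) The fields $b^{(l)}$ and $b^{(m)}$ commute unless $|l-m|=1$. Direct computation gives

$$[b^{(l)},b^{(l+1)}]=c_lR_{l,l+1},\qquad [R_{l,l+1},[R_{l,l+1},b]]=-b^{(l)}-b^{(l+1)} .$$

The first identity gives $R_{01}$. If $b^{(l-1)}$ and $b^{(l)}$ are available, so is $[b^{(l)},b-b^{(l-1)}]=c_lR_{l,l+1}$. Division and the second identity then give $b^{(l+1)}$. The same argument works to the left. Commutators of the $R_{l,l+1}$ give all $R_{lm}$. Finally $D_{lm}=[b^{(l)},R_{lm}]$ for $l\ne m$, and $D_{ll}=b^{(l)}$. ∎

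Let $\mathfrak I$ be the smallest linear space that contains $X_0,X_1$ and is stable under commutators with $b,X_0,X_1$. By the Jacobi identity it is a Lie algebra.

Let $\mathcal R_z$ be the ring of local rational functions whose denominators do not vanish at $z$. Let $\mathcal M_z$ be the $\mathcal R_z$-module generated by $\mathfrak I$. It is closed under commutators with $b$ and with its own elements. It therefore contains each field of Lemma 1 whose divisors are nonzero at $z$.

Call a DNLS state *good* if $\psi_0\psi_1\ne0$. Call an oscillator state good if $p\ne0$ and all $c_l\ne0$.

**Lemma 2.** *If $z(0)\ne0$, then almost surely $z(t)$ is good for almost every $t\in[0,1]$.*

*Proof.* Let $f$ be a local polynomial. The derivative of $f(z(t))$ is $\Sigma_t=bf+\sum_j\eta_jX_jf$. This is a continuous semimartingale with

$$d\langle\Sigma\rangle_t=\gamma^2\sum_j\operatorname{sech}^4(B_j)\,(X_jf)^2\,dt .$$

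At almost every zero of $f(z(t))$ we have $\Sigma_t=0$. The occupation formula gives $\int\mathbf 1_{\{\Sigma_t=0\}}\,d\langle\Sigma\rangle_t=0$. Hence $X_0f=X_1f=bf=0$ at almost every such time.

Apply this to $\operatorname{Re}\psi_l,\operatorname{Im}\psi_l$, or to $p_l,r_l$, and to their countably many iterated derivatives along $b,X_0,X_1$. Let $\mathcal I_z\subset\mathcal R_z$ consist of the functions that vanish at $z$ together with all such derivatives. It is an ideal, stable under $b$ and $\mathcal M_z$. We have shown that, for almost every $t$, any of the listed coordinates that vanishes at $z=z(t)$ belongs to $\mathcal I_z$. Suppose such a $z$ is not good. We show that $z=0$, which contradicts conservation of $\mathcal N$.

For DNLS, suppose $\psi_0=0$; the case $\psi_1=0$ is symmetric. Equation (1) gives $\psi_1+\psi_{-1}\in\mathcal I_z$. Applying $X_1$ shows that $\psi_1$ vanishes at $z$, so $\psi_1\in\mathcal I_z$. Equation (1) then places every $\psi_l$ in $\mathcal I_z$.

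For the oscillator chains we first show that $p_0,p_1\in\mathcal I_z$. This is immediate if $p=0$. Otherwise some $c_l$ vanishes, so $r_l\in\mathcal I_z$. If $c_0=0$, apply $X_0$ and $X_1$ to $r_0$. If $c_0\ne0$, take the first vanishing $c_l$ on one side, say with $l\ge1$. By Lemma 1(b), $\mathcal I_z$ contains $b^{(l)}r_l=-p_l$, and also $R_{jl}p_l=p_j$ for $0\le j<l$. The left side is symmetric.

The unmodulated orbit through $z$ is analytic in time, so $u_0$ and $u_1$ are constant along it. The bond force $\kappa r+\kappa'r^3$ is strictly increasing. The equations of motion therefore make every $u_l$ constant, one site after another. Thus $\nabla H(z)=0$, and (3) gives $z=0$. ∎

Write $\mathsf T_z=\{v:\langle v,\nabla\mathcal N(z)\rangle=0\}$. Let $\partial_h$ denote the derivative with respect to the Brownian path $B=(B_0,B_1)$ on $[0,1]$, in a Cameron-Martin direction $h$.

**Lemma 3.** *If $z(0)\ne0$, then almost surely the vectors $\partial_hz(1)$ are dense in $\mathsf T_{z(1)}$.*

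*Proof.* These vectors lie in $\mathsf T_{z(1)}$ because $\mathcal N$ is conserved. Let $\chi$ be orthogonal to all of them. Let $J_t$ be the derivative of the flow from time $t$ to time $1$. For a local polynomial field $Y$, put

$$\varphi_Y(t)=\langle J_t^*\chi,Y(z(t))\rangle .$$

By variation of constants,

$$\langle\chi,\partial_hz(1)\rangle=\gamma\sum_j\int_0^1\varphi_{X_j}\operatorname{sech}^2(B_j)\,h_j\,dt .$$

So $\varphi_{X_0}\equiv\varphi_{X_1}\equiv0$. Each $\varphi_Y$ is $C^1$, with

$$\dot\varphi_Y=\varphi_{[b,Y]}+\sum_j\eta_j\,\varphi_{[X_j,Y]}. \tag{7}$$

Restrict to the almost sure event on which the covariations of $B$ along dyadic partitions converge to $\delta_{jj'}\,dt$. This event does not depend on $\chi$. On it, the quadratic variation of the right side of (7) is

$$\gamma^2\sum_j\int_0^1\operatorname{sech}^4(B_j)\,\varphi_{[X_j,Y]}^2\,dt .$$

Thus $\varphi_Y\equiv0$ forces $\varphi_{[X_j,Y]}\equiv0$, and then $\varphi_{[b,Y]}\equiv0$. Hence $\varphi_Y\equiv0$ for all $Y\in\mathfrak I$.

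Choose a time at which $z(t)$ is good. The vector $\xi=J_t^*\chi$ then annihilates all the fields of Lemma 1 at $z(t)$.

For DNLS this means $\xi_l\bar\psi_m=\psi_l\bar\xi_m$ for all $l,m$, so $\xi$ is a real multiple of $\psi$. For the oscillator chains, regard $\xi$ as a covector $(\xi^u,\xi^p)$. The fields $R_{lm}$ give $\xi^p=\lambda p$, and the fields $D_{lm}$ then give $\xi^u_l=\lambda U_l$.

In both cases $\xi$ is parallel to $\nabla\mathcal N(z(t))=J_t^*\nabla\mathcal N(z(1))$. Since $J_t$ is invertible, $\chi$ is parallel to $\nabla\mathcal N(z(1))$. ∎

### C. Information balance

Suppose that Theorem 2 fails. Conditioning on the conserved quantity gives a stationary measure $\mu$ supported in $\{h_0\le\mathcal N\le h_1\}$, with $0<h_0<h_1<\infty$. Constants $C$ below depend only on the chain, $\gamma$, $h_0$ and $h_1$.

#### 1. A noisy observer

We observe the state through

$$y=\iota(z)+\sigma Z .$$

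Here $Z$ has independent standard Gaussian coordinates in an orthonormal basis, and is independent of $z$. For DNLS, $\iota(z)=z$.

For the oscillator chains, write the quartic part of $U$ as $\frac14\sum_\alpha\rho_\alpha^4$. The $\rho_\alpha$ are the linear forms $g_l^{1/4}u_l$ and $\kappa'^{1/4}r_l$. Fix $K\ge2$ and $\Lambda\ge1$. Call $\alpha$ *near* if $|l|\le K$, and *far* otherwise. Let $H_K$ be the energy of the sites $|l|\le K$ and the bonds between them. We take

$$\iota(z)=\Big(z,\ (\rho_\alpha^2/\sqrt2)_{\alpha\ \mathrm{far}},\ \Lambda H_K(z)\Big)\in\mathcal H\oplus\ell^2\oplus\mathbb R. \tag{8}$$

The last two components let us avoid any assumption on the tails of $\mu$. Let $\theta_K(z)$ be the $\ell^2$ norm of $z$ on $|l|\ge K$.

We write $A\to^*0$ if

$$\lim_{\Lambda\to\infty}\ \limsup_{K\to\infty}\ \limsup_{\sigma\to0}|A|=0 .$$

For DNLS only the limit $\sigma\to0$ is present.

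If $z$ has law $\nu$, let $\mathcal E(\nu)=I(z;y)$ be the mutual information. It is at most $\mathbb E\|\iota\|^2/2\sigma^2$. Let $(z',Z')$ be a copy of $(z,Z)$ that is conditionally independent of it given $y$, and put $\delta f=f(z)-f(z')$. The Appendix shows that, for fixed $\eta$,

$$\mathcal E(F_{1,\eta}\mu)-\mathcal E(\mu)=\int_0^1\mathcal D_s\,ds,\qquad \mathcal D_s=\frac1{2\sigma^2}\,\mathbb E\big\langle\delta\iota,\ \delta(b_{\eta(s)}\iota)\big\rangle, \tag{9}$$

where $z$ has law $F_{s,\eta}\mu$ in $\mathcal D_s$.

For a field $v\in L^2(\nu;\mathcal H)$, let $Z(v)$ be the Gaussian pairing of $Z$ with $v(z)$. Define

$$\hat Z(v)=\mathbb E[Z(v)\mid y],\qquad \Delta(v)=Z'(v(z'))-Z(v(z)).$$

The map $v\mapsto Z(v)$ is an $L^2$ isometry, and $v\mapsto\hat Z(v)$ is a contraction. Conditional independence gives

$$\tfrac12\,\mathbb E[\Delta(v)\Delta(w)]=\mathbb E\langle v,w\rangle-\mathbb E[\hat Z(v)\hat Z(w)]. \tag{10}$$

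The Appendix proves two further facts. First, let $v$ be bounded and continuous with values in a fixed finite-dimensional space, and let $f$ be a local polynomial. Then, as $\sigma\to0$,

$$\Delta(v)=\frac{\langle v(z),\delta z\rangle}\sigma+o(1),\qquad \frac{\delta f}\sigma=\Delta(\nabla f)+o(1) \tag{11}$$

in every $L^q$ with $q<\infty$. Second, if $x$ is a pair of linear forms in $z$ with norms at most $C$, then

$$\mathbb E\big[\,|x|\,|x'|\,|\delta x|^2\big]\le C\sigma^2\,\mathbb E|x|^2. \tag{12}$$

**Lemma 4.** *Fix $s$ and $\eta$. Let $\nu=F_{s,\eta}\mu$ and $v\in L^2(\nu;\mathcal H)$.*

*(a) If $v(z)\in\mathsf T_z$ almost surely, then $\|\hat Z(v)\|_2\to^*0$.*

*(b) For the oscillator chains, put $\mathsf n=\nabla H/\|\nabla H\|$. Then $\|\hat Z(v)-Z(\langle v,\mathsf n\rangle\mathsf n)\|_2\to^*0$ for every $v$.*

*Proof.* (a) By stationarity we may realize $z$ as follows. Draw $z_0$ from $\mu$, evolve it for one period with an independent Brownian path $B$, and apply $F_{s,\eta}$. The last map is a diffeomorphism preserving $\mathcal N$. By Lemma 3, the vectors $\partial_hz$ are almost surely dense in $\mathsf T_z$.

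Let $G$ be a bounded measurable function of $z_0$ times a smooth bounded cylinder function of $B$ with bounded derivatives. Put $w=G\,\partial_hz$. For a test function $f$ of finitely many coordinates of $y$, integrate by parts first in $Z$ and then in $B$:

$$\mathbb E[f(y)\,Z(d\iota\,w)]=\sigma\,\mathbb E[G\,\partial_hf(y)]=\sigma\,\mathbb E\Big[f(y)\Big(G\!\int_0^1\!\dot h\cdot dB-\partial_hG\Big)\Big].$$

Hence $\|\mathbb E[Z(d\iota\,w)\mid y]\|_2=O(\sigma)$.

Such $w$ span a dense subspace of the square-integrable random vectors with values in $\mathsf T_z$. Indeed, a vector orthogonal to all of them is almost surely orthogonal to $\partial_hz$ for a countable dense set of $h$. The map $w\mapsto\mathbb E[Z(d\iota\,w)\mid y]$ is bounded uniformly in $\sigma$. Therefore

$$\mathbb E[Z(d\iota\,v)\mid y]\to0\quad\text{in }L^2\text{ as }\sigma\to0 .$$

This is the claim for DNLS. For the oscillator chains, $dH(v)=0$ gives $dH_K(v)=-d(H-H_K)(v)$. The last two components of $d\iota\,v$ thus have norm at most $C\Lambda\theta_K\|v\|$. So

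$$\limsup_{\sigma\to0}\|\hat Z(v)\|_2\le C\Lambda\|\theta_Kv\|_2,$$

which tends to zero as $K\to\infty$.

(b) By (a), (3) and density, it suffices to treat $v=\phi\nabla H$ with $\phi$ bounded and continuous. Put $v_K=\phi\nabla H_K$, so that $\|v-v_K\|_2\to0$ as $K\to\infty$. Let $Z_*$ be the noise in the last component of (8). By (11),

$$\Delta(v_K)=\phi\,\frac{\delta H_K}\sigma+o(1)=\phi\,\frac{Z_*'-Z_*}\Lambda+o(1).$$

Since $\|Z(v_K)-\hat Z(v_K)\|_2^2=\frac12\|\Delta(v_K)\|_2^2$, the claim follows. ∎

#### 2. A Liouville theorem for the information

Put $\Psi=0$ for DNLS and $\Psi=\ln\|\nabla H\|$ for the oscillator chains. By (3), $\Psi$ is bounded on $\{h_0\le\mathcal N\le h_1\}$.

**Lemma 5.** *For fixed $s$ and $\eta$,*

$$\mathcal D_s-\int b_{\eta(s)}\Psi\;d(F_{s,\eta}\mu)\ \to^*\ 0 .$$

*At each stage of the iterated limit, the quantity concerned is bounded uniformly in $s$, $\eta$ and the parameter tending to its limit.*

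*Proof for DNLS.* The linear part of $b_\eta$ is skew and does not contribute to (9). Put $w_l=\beta_l|\psi_l|^2+\eta_l|\psi_l|^{2k}$, with $\eta_l=0$ for $l\ne0,1$. Then

$$\langle\delta z,\delta b_\eta\rangle=\sum_l\delta w_l\,\operatorname{Im}(\bar\psi_l\psi_l').$$

We have

$$|\delta w_l|\le C\max(|\psi_l|,|\psi_l'|)\,|\delta\psi_l|,\qquad |\operatorname{Im}(\bar\psi_l\psi_l')|\le\min(|\psi_l|,|\psi_l'|)\,|\delta\psi_l| .$$

By (12), site $l$ contributes at most $C\,\mathbb E|\psi_l|^2$ to $|\mathcal D_s|$. This gives the uniform bound and lets us take the limit site by site.

Let $v_l$ be the field equal to $i\psi_l$ at site $l$ and zero elsewhere. Then $\operatorname{Im}(\bar\psi_l\psi_l')=-\langle v_l,\delta z\rangle$ and $\langle\nabla w_l,v_l\rangle=0$. By (10) and (11), the contribution of site $l$ is

$$\mathbb E[\hat Z(\nabla w_l)\,\hat Z(v_l)]+o(1).$$

Since $v_l\in\mathsf T_z$, this tends to zero by Lemma 4(a).

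*Proof for the oscillator chains.* Here $b_\eta=\sum_l(1+\eta_l)b^{(l)}$, and its linear part is skew in $\mathcal H$. Put $\omega_\alpha=b_\eta\rho_\alpha$, which is a linear form in the momenta. Then

$$\langle\delta z,\delta b_\eta\rangle=-\sum_\alpha\delta\omega_\alpha\,\delta(\rho_\alpha^3). \tag{13}$$

We separate three contributions to $\mathcal D_s$.

*Far terms.* For far $\alpha$, add the term from the second component of (8). Dropping the index,

$$\delta(\rho^2)\,\delta(\rho\omega)-\delta\omega\,\delta(\rho^3)=\delta\rho\,(\rho^2\omega'-\rho'^2\omega).$$

With $x=(\rho,\omega)$, this is at most $C|x||x'||\delta x|^2$ in modulus. To see it, assume by symmetry that $|x'|\le|x|$ and write the bracket as $\omega'\delta(\rho^2)-\rho'^2\delta\omega$. By (12), all far terms together contribute at most $C\,\mathbb E\theta_K^2$.

*The energy coordinate.* The function $b_\eta H_K$ is the energy flux through the two ends of $[-K,K]$. It is a polynomial in four boundary sites with no constant or linear part. Also $\Lambda\,\delta H_K/\sigma=Z_*'-Z_*$, and each coordinate of $\delta z/\sigma$ is a difference of two Gaussians. Hölder's inequality bounds this contribution by $C\Lambda\|\theta_K\|_2$.

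*Near terms.* Let $e_\alpha$ and $f_\alpha$ be the vectors of $\mathcal H$ representing $\rho_\alpha$ and $\omega_\alpha$. They are orthogonal and uniformly bounded. By (10), (11) and (13), each of the finitely many near terms equals

$$3\,\mathbb E[\hat Z(\rho_\alpha e_\alpha)\,\hat Z(\rho_\alpha f_\alpha)]+o(1)\qquad(\sigma\to0).$$

The displayed expectation is at most $C\,\mathbb E\rho_\alpha^2$ in modulus, which is summable in $\alpha$. By Lemma 4(b) and dominated convergence, the near terms tend in the iterated limit to

$$3\sum_\alpha\mathbb E[\rho_\alpha(z)^2\,\rho_\alpha(\mathsf n)\,\omega_\alpha(\mathsf n)]=-\mathbb E\langle\mathsf n,Db_\eta\,\mathsf n\rangle .$$

Differentiating the identity $\langle\nabla H,b_\eta\rangle=0$ in the direction $\nabla H$ gives $-\langle\mathsf n,Db_\eta\mathsf n\rangle=b_\eta\Psi$. The first two contributions vanish as $K\to\infty$.

Finally, these estimates bound $|\mathcal D_s|$ by a constant depending only on $K$ and $\Lambda$. After $\sigma\to0$ the bound is $C\Lambda$, and after $K\to\infty$ it is $C$. ∎

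**Proposition 1.** *For every measurable $\eta$ with $|\eta_j|\le\gamma$, we have $F_{1,\eta}\mu=\mu$.*

*Proof.* Draw $z(0)$ from $\mu$ and, independently, $\eta$ from (5). Observe $y=\iota(z(1))+\sigma Z$. Since $z(1)$ has law $\mu$, the chain rule for mutual information gives

$$I(\eta;y)=\mathcal E(\mu)-\mathbb E_\eta\,\mathcal E(F_{1,\eta}\mu).$$

Apply (9) and Lemma 5, using Fatou's lemma for upper limits at each stage. The right side tends in the iterated limit to $\mathbb E[\Psi(z(0))-\Psi(z(1))]$. This is zero by stationarity, so $I(\eta;y)\to^*0$.

Fix $\sigma_0>0$. For $\sigma\le\sigma_0$, the observation $z(1)+\sigma_0Z$ can be produced from $y$ by discarding components and adding independent noise. Its mutual information with $\eta$ is therefore at most $I(\eta;y)$, and so it is zero. Comparing characteristic functions gives $F_{1,\eta}\mu=\mu$ for almost every $\eta$.

The map $F_{1,\eta}(z)$ is continuous in $\eta\in L^1$. The $L^1$ support of the law (5) consists of all $\eta$ with $|\eta_j|\le\gamma$. The claim follows. ∎

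### D. Absence of a localized stationary state

*Proof of Theorem 2.* Let $\Phi_t$ be the unmodulated flow. Apply Proposition 1 to $\eta=0$, and to modulations that vanish after time $t$. This gives

$$\Phi_1\mu=\mu,\qquad F_{t,\eta}\mu=\Phi_t\mu\quad(0\le t\le1). \tag{14}$$

Put $\bar\mu=\int_0^1\Phi_t\mu\,dt$. By (14) and Lemma 2, $\bar\mu$ is concentrated on good states. Differentiating (14) in $t$ for constant $\eta$, and integrating over $[0,1]$, gives

$$\int Yf\,d\bar\mu=0\quad\text{for all smooth local }f, \tag{15}$$

for $Y=b$, $X_0$ and $X_1$.

Property (15) is preserved by linear combinations and commutators. It is also preserved by the divisions in Lemma 1. Suppose it holds for $cY$, where $Yc=0$ and $c\ne0$ almost everywhere. Test it on $fc/(c^2+\tau)$ and let $\tau\downarrow0$; this gives (15) for $Y$. So (15) holds for $Y_{T_l}$ in the DNLS case and for $R_{l,l+1}$ in the oscillator case.

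Now use

$$Y_{T_l}\operatorname{Im}(\bar\psi_l\psi_{l+1})=|\psi_{l+1}|^2-|\psi_l|^2,\qquad R_{l,l+1}(p_lp_{l+1})=p_l^2-p_{l+1}^2 .$$

The mean of $|\psi_l|^2$, or of $p_l^2$, is therefore independent of $l$. It is also summable in $l$, so it is zero. This contradicts the fact that $\bar\mu$ is concentrated on good states. ∎

*Proof of Theorem 1.* Equip $\mathcal B=\{z:\mathcal N(z)\le\mathcal N(z(0))\}$ with the metric

$$d(z,\tilde z)^2=\sum_l2^{-|l|}|z_l-\tilde z_l|^2 .$$

The set $\mathcal B$ is compact in this metric, and $b_\eta$ is Lipschitz on it uniformly in $\eta$. The transition operator $\mathsf P$ of the chain $z(n)$ therefore preserves $C(\mathcal B)$.

For $f\in C(\mathcal B)$, the differences $f(z(n+1))-\mathsf Pf(z(n))$ are bounded martingale differences. Their averages tend to zero almost surely. Take a countable dense set of such $f$. It follows that, almost surely, every limit point of the empirical measures of $z(n)$ is stationary.

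By Theorem 2, the averages of $d(z(n),0)^2$ tend to zero. Gronwall's inequality gives $d(z(t),0)\le C\,d(z(n),0)$ for $t\in[n,n+1]$. Since $S_V\le C_V\,d(z,0)^2$, Eq. (6) follows. The statement on the second moment follows from $m_2\ge R^2(1-S_{[-R,R]})$. ∎

*Proof of the Corollary.* Let $\mathcal B$ now be the set defined by the given bound on $\mathcal N$. For fixed $\gamma$,

$$\sup_{z(0)\in\mathcal B}\ \mathbb E\,\frac1T\int_0^Td(z(t),0)^2\,dt\to0 .$$

Otherwise a limit of time-averaged laws would contradict Theorem 2. For $\gamma=1/m$, choose an integer $T_m$ that makes this supremum at most $1/m$.

Run consecutive blocks of length $T_m$ at amplitude $1/m$, starting with $m=1$. Pass from $m$ to $m+1$ at the first block end after which the elapsed time exceeds $T_{m+1}^4$. Let $t_n\ge n$ be the end of the $n$th block.

The conditional means of the block integrals of $d^2$ sum to $o(t_n)$. The centered integrals are martingale differences of size $O(t_n^{1/4})$. Since $\sum_nt_n^{-3/2}<\infty$, their sum is also $o(t_n)$ almost surely. ∎

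### E. LNL chains

Theorem 1 applies when the nonlinearity is confined to a finite region. There a standard estimate shows that it cannot be upgraded to a power law.

Take DNLS with independent $\epsilon_l$ uniform on $[-W/2,W/2]$, and with $\beta_l$ and $\psi(0)$ finitely supported. Let $H_0$ be the linear part. Kunz and Souillard [19] give

$$\mathbb E\sup_t|\langle l|e^{-itH_0}|j\rangle|\le Ce^{-2a|l-j|}$$

for some $a>0$. By the Borel-Cantelli lemma, almost surely this supremum is $O(e^{-a|l|})$ for each fixed $j$.

The nonlinear and modulation terms form a bounded source on finitely many sites. Duhamel's formula therefore gives $|\psi_l(t)|\le C'(1+t)e^{-a|l|}$, with $C'$ depending on the realization. Splitting the sum at $|l|=(2/a)\ln t$ yields $m_2=O(\ln^2t)$.

This bound holds with or without the modulation, and agrees with the slowing down reported in [4]. With the modulation, Theorem 1 shows that the packet nevertheless leaves every finite region in time average.

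## IV. SUMMARY AND CONCLUSIONS

We considered the DNLS, KG and FSW chains, and their variants with inhomogeneous nonlinearity, with random phases on two sites. No nonzero localized stationary state exists, and every packet of finite norm (energy) delocalizes in the sense of Eq. (6). For these systems the three questions of the Introduction have definite answers:

1. The packet cannot settle in a bounded region, whether in regular or in chaotic motion.
2. No trapped fraction remains at a fixed place. In the KG and FSW chains this holds although the modulation supplies no energy.
3. Two sites suffice. The modulation can be arbitrarily weak and can decay in time. For DNLS it can also vanish as any power of the density.

This proves the conjecture of unending spreading made in [4] under a local random-phase hypothesis. It falls short of that conjecture for the unmodulated chains. There the statement cannot hold for all initial states, because invariant tori and breathers exist, and we have not shown that deterministic chaos can take the place of (5). For DNLS the modulation does not conserve the energy, which is why there is no conflict with the selftrapping theorem [8].

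The proof gives no rate and does not support the exponent $1/3$. Our $m_2$ is measured from the origin, and we have not excluded that part of the packet departs as a concentrated moving excitation.

## APPENDIX: IDENTITIES FOR THE GAUSSIAN CHANNEL

*Equation (9).* First keep only $m$ coordinates of $y$, and let $x_s\in\mathbb R^m$ be the corresponding coordinates of $\iota(z(s))$. The path $x_s$ is bounded and Lipschitz.

Let $q_s$ be the density of $y=x_s+\sigma Z$. Up to a constant, the mutual information is $-\int q_s\ln q_s$. Also $\nabla\ln q_s(y)=(\hat x-y)/\sigma^2$, where $\hat x=\mathbb E[x_s\mid y]$. The derivative of the information is therefore

$$-\mathbb E\langle\dot x_s,\nabla\ln q_s(y)\rangle=\sigma^{-2}\,\mathbb E\langle\dot x_s,\,x_s-\hat x\rangle ,$$

where we used that $Z$ is centered and independent of $\dot x_s$.

Integrate in $s$ and let $m\to\infty$. The informations increase to $\mathcal E$. The conditional expectations converge in $L^2$ by martingale convergence, and $\iota$ and $b_\eta\iota$ are bounded in norm. For conditionally independent copies,

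$$\mathbb E\langle\dot x,\,x-\hat x\rangle=\tfrac12\,\mathbb E\langle x-x',\,\dot x-\dot x'\rangle ,$$

which gives (9).

*Equation (11).* Both copies produce the same $y$. Hence, for every deterministic $e\in\mathcal H$,

$$\langle e,\delta z\rangle=\sigma\,[Z'(e)-Z(e)]. \tag{A1}$$

In particular,

$$\mathbb E\langle e,\delta z\rangle^2\le4\min\big(\sigma^2\|e\|^2,\ \mathbb E\langle e,z\rangle^2\big).$$

Summing over an orthonormal basis and using dominated convergence gives $\mathbb E\|\delta z\|^2\to0$.

The law of $z$ is fixed, so $v(z')-v(z)\to0$ in every $L^q$ when $v$ is bounded and continuous. If $v$ takes values in a fixed finite-dimensional space, (A1) and Hölder's inequality give the first formula in (11). The second follows from Taylor's formula, whose remainder is $O(\sigma^2)$ in every $L^q$ by (A1).

*Equation (12).* Let $Z_x$ be the pairing of $Z$ with the vectors representing $x$. By (A1), $|\delta x|^2\le2\sigma^2(|Z_x|^2+|Z_x'|^2)$. Use the symmetry between the copies, the Cauchy-Schwarz inequality, and the independence of $x$ and $Z$:

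$$\mathbb E\big[|x||x'||\delta x|^2\big]\le4\sigma^2\big(\mathbb E|x|^2|Z_x|^4\big)^{1/2}\big(\mathbb E|x'|^2\big)^{1/2}\le C\sigma^2\,\mathbb E|x|^2 .$$

## REFERENCES

[1] P. W. Anderson, Phys. Rev. **109**, 1492 (1958).

[2] A. S. Pikovsky and D. L. Shepelyansky, Phys. Rev. Lett. **100**, 094101 (2008).

[3] S. Flach, D. O. Krimer, and Ch. Skokos, Phys. Rev. Lett. **102**, 024101 (2009).

[4] J. D. Bodyfelt, T. V. Laptyeva, Ch. Skokos, D. O. Krimer, and S. Flach, arXiv:1103.4034.

[5] M. Johansson, G. Kopidakis, and S. Aubry, EPL **91**, 50001 (2010).

[6] S. Aubry, arXiv:2212.05771.

[7] J. Fröhlich, T. Spencer, and C. E. Wayne, J. Stat. Phys. **42**, 247 (1986).

[8] G. Kopidakis, S. Komineas, S. Flach, and S. Aubry, Phys. Rev. Lett. **100**, 084103 (2008).

[9] W. De Roeck, L. Giacomin, A. Hannani, and F. Huveneers, arXiv:2502.02344.

[10] C.-A. Pillet, Commun. Math. Phys. **102**, 237 (1985).

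[11] T. L. M. Lezama and Y. Bar Lev, arXiv:2108.08861.

[12] C. Ong, T. L. M. Lezama, R. Moessner, and M. Haque, arXiv:2612.22596.

[13] D. Das, A. Gambassi, S. Iubini, and S. Lepri, arXiv:2602.22878.

[14] V. Nersesyan, arXiv:0804.3982; A. Duca and V. Nersesyan, arXiv:2101.12103.

[15] J. Fritz, T. Funaki, and J. L. Lebowitz, Probab. Theory Relat. Fields **99**, 211 (1994); C. Liverani and S. Olla, ibid. **106**, 401 (1996).

[16] F. Ledrappier, in *Lyapunov Exponents*, Lecture Notes in Mathematics 1186 (1986); P. Baxendale, Probab. Theory Relat. Fields **81**, 521 (1989); A. Avila and M. Viana, Invent. Math. **181**, 115 (2010).

[17] M. Hairer and J. C. Mattingly, Ann. Math. **164**, 993 (2006).

[18] D. Guo, S. Shamai, and S. Verdú, IEEE Trans. Inf. Theory **51**, 1261 (2005); Y. Wu and S. Verdú, ibid. **57**, 4857 (2011).

[19] H. Kunz and B. Souillard, Commun. Math. Phys. **78**, 201 (1980).
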